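\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[The largest density gap]{A set with the largest possible density gap for exponential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact set $S$ such that, for all $A>0$ simultaneously, every Riesz sequence of exponentials in $L^2(S)$ with lower bound $A$ has density at most $|S|-c\sqrt A$, and every frame of exponentials with lower bound $A$ has density at least $|S|+c\sqrt A$. In particular $S$ has no Riesz basis of exponentials. No compact set has a gap of larger order. Such an $S$ can be obtained from any set of finite positive measure in $\R^d$ by deleting an arbitrarily small part. For uniformly minimal systems we find the largest gap together with its exact constant.
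\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^d$ be bounded and of positive measure. For $\Lambda\subset\R^d$ write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$ and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. A Riesz basis of $L^2(S)$ has to be both stably independent and stably complete. Here we look at these two requirements separately, and ask how close they can come to being met together.

\begin{defn*}
Assume that $E(\Lambda)$ satisfies Bessel's inequality in $L^2(S)$ with some constant, and let $A>0$. The system is called
\begin{enumerate}
\item a \emph{Riesz sequence} with lower bound $A$, if $\|\sum c_\lambda e_\lambda\|^2\ge A\sum|c_\lambda|^2$ for all finite sums;
\item a \emph{frame} with lower bound $A$, if $\sum|\langle g,e_\lambda\rangle|^2\ge A\|g\|^2$ for all $g\in L^2(S)$;
\item \emph{uniformly minimal} with constant $A$, if each $e_\lambda$ is at distance at least $\sqrt A$ from the span of the others.
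\end{enumerate}
A \emph{Riesz basis} is a Riesz sequence which is also a frame.
\end{defn*}

Let $D^+(\Lambda)$ and $D^-(\Lambda)$ be the upper and lower Beurling densities, that is, the upper and lower limits of $\#(\Lambda\cap Q)/|Q|$ over cubes $Q$ with $|Q|\to\infty$. Landau \cite{La} proved that $D^+\le|S|$ for Riesz sequences and $D^-\ge|S|$ for frames. The first inequality extends to uniformly minimal systems on compact sets, see \cite{OU}.

On a finite union of intervals both bounds are attained by a Riesz basis \cite{KN}. Kozma, Nitzan and Olevski\u\i{} \cite{KNO} found the first set with no Riesz basis of exponentials. Many more are known now. Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} treated balls and triangles, Chen and Zheng \cite{CZ} gave necessary conditions for general convex bodies, and Lee \cite{Lee} treated all bounded infinite unions of separated intervals with one accumulation point. Enstad and van Velthoven \cite{EV} showed that on a set with no Riesz basis Landau's inequalities are strict. For frames on a ball, a quantitative gap in terms of the ratio of the frame bounds appears in \cite{LP}.

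In the opposite direction, the critical density can always be approached with control of the bounds, see \cite{NOU,BV1,BV2}. The selection theorems of \cite{BSS,SS} show that on every compact set the lower bound $A$ is compatible with a density which differs from $|S|$ by about $2\sqrt{A|S|}$ (we recall this in Theorem \ref{thm:known}). So the strongest form that the theorem of \cite{KNO} could take is that some set forces
\begin{equation}\label{eq:goal}
D^+(\Lambda)\le|S|-c\sqrt{A|S|},\qquad D^-(\Lambda)\ge|S|+c\sqrt{A|S|}
\end{equation}
for Riesz sequences and for frames respectively.

Our main result, Theorem \ref{thm:main}, is that such a set exists, and can be found inside any set of finite positive measure, filling nearly all of it. The frequencies are arbitrary real vectors, and $c$ does not depend on the Bessel constant. If $S$ is allowed to be a small part of the given set, then for small $A$ we reach every $c<1$. Since $c>2$ is impossible, the order in \eqref{eq:goal} is optimal; we do not determine the best constant between $1$ and $2$. For uniformly minimal systems the largest gap is linear in $A$, and here we do get the exact constant (Theorem \ref{thm:min}).

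\begin{rem*}
The main point is that a single set serves all values of $A$. A set built for one value of $A$ may well have a Riesz basis. If one simply joins together sets built for a sequence of values, their measures must tend to $0$, and the constant $c$ which they supply tends to $0$ with them. Most of our work goes into avoiding this loss.
\end{rem*}

We take from \cite{KNO} the idea of exploiting the fact that a translation of the set only multiplies the coefficients by unimodular numbers. Averaging over large windows of frequencies goes back to Landau, and is used in stationary form in \cite{EV,OC,Lee}. We also use Lindeberg's replacement method, the leave-one-out computation of random matrix theory, and the potential $\tr(t+G)^{-1}$ of \cite{BSS}. Our inequality \eqref{eq:MP} is a one-sided form of the Marchenko--Pastur equation; see \cite{HZG} for related bounds on low moments of random subframes. Claim \ref{cl:concave} is similar in spirit to the log-concavity results of \cite{AOV}.

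\section{Preliminaries}

The Bessel inequality implies that $\Lambda$ has a bounded number of points in each unit cube, and then it holds on every bounded set. Fix such a $\Lambda$ and cubes $Q_j$ with $|Q_j|\to\infty$ and $\#(\Lambda\cap Q_j)/|Q_j|\to D>0$. For a bounded measurable set $T$ let $G_{T,j}$ be the Gram matrix of $E(\Lambda\cap Q_j)$ in $L^2(T)$.

We pass to the limit in $j$ once and for all. Fix a free ultrafilter. For a bounded sequence $B=(B_j)$ of matrices indexed by $\Lambda\cap Q_j$, let $\tau B$ be the limit of $\tr B_j/|Q_j|$ along it. Modulo those with $\tau(B^*B)=0$, these sequences form a von Neumann algebra (the tracial ultraproduct) with a faithful trace $\tau$, and $\tau1=D$. Functional calculus, traces and the min-max principle work there as they do for matrices. For $B\ge0$ put $\rk B=\tau\one_{(0,\infty)}(B)$.

Let $G_T=(G_{T,j})$. Then $G_T\ge0$, the map $T\mapsto G_T$ is additive, and $\tau G_T=D|T|$. A translation of $T$ conjugates $G_T$ by a unitary. For a Riesz sequence in $L^2(T)$ with lower bound $A$ we have $G_T\ge A$. We need Landau's theorem in the following form.

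\begin{thm*}[Landau]
We have $\rk G_T\le|T|$. If $E(\Lambda)$ is a frame in $L^2(T)$ with lower bound $A$, then $\tau\one_{[A,\infty)}(G_T)=|T|$.
\end{thm*}

\begin{proof}
Drop the index $j$. Let $V:\ell^2(\Lambda\cap Q)\to L^2(T)$ be the synthesis operator, and let $L=\int_Q\langle\cdot,e_\xi\rangle e_\xi\,d\xi$ on $L^2(T)$. Then $0\le L\le1$ and $\tr L=|T||Q|$. The quantities
\[
\tr(L-L^2),\qquad\sum_{\lambda\in\Lambda\cap Q}\langle(1-L)e_\lambda,e_\lambda\rangle,\qquad\sum_{\lambda\in\Lambda\setminus Q}\langle Le_\lambda,e_\lambda\rangle
\]
are integrals or sums of $|\widehat{\one_T}(\xi-\xi')|^2$ with one point in $Q$ and the other outside. As $\widehat{\one_T}\in L^2$, they are $o(|Q|)$. So the projection $R=\one_{[1/2,1]}(L)$ has rank $|T||Q|+o(|Q|)$. Since $1-R\le2(1-L)$, the matrix $V^*V-V^*RV\ge0$ has trace $o(|Q|)$, which gives the first assertion. For a frame, $R\le2L$ shows that $RVV^*R$ is at least $AR$ minus a positive operator of trace $o(|Q|)$. Hence for each $A'<A$ it has $|T||Q|-o(|Q|)$ eigenvalues above $A'$, and so does $V^*V$.
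\end{proof}

Let $\nu_T$ be the spectral distribution of $G_T$ on $(0,\infty)$, together with an atom at $0$ which brings the total mass to $|T|$. Its first moment is $D|T|$. For a parameter $t>0$, usually suppressed, put
\[
X_T=(t+G_T)^{-1},\qquad f(T)=\tau\log(t+G_T),\qquad a(T)=\int\frac{t}{t+x}\,d\nu_T(x).
\]
Thus $f$ is invariant under translations, $\partial_tf(T)=\tau X_T$, and
\begin{equation}\label{eq:a}
a(T)=|T|-\tau(G_TX_T)=|T|-D+t\,\tau X_T .
\end{equation}

For $H$ disjoint from $T$ let $B_H=X_T^{1/2}G_HX_T^{1/2}$ and $P_H=B_H(1+B_H)^{-1}$. Then $0\le P_H\le1$, $\rk P_H\le|H|$, and
\begin{gather}
X_{T\cup H}=X_T^{1/2}(1-P_H)X_T^{1/2},\qquad\tau(G_HX_{T\cup H})=\tau P_H,\label{eq:X}\\
0\le f(T\cup H)-f(T)=-\tau\log(1-P_H)\le|H|\log(1+D/t).\label{eq:one}
\end{gather}
The last step is Jensen's inequality, using $\rk B_H\le|H|$ and $\tau B_H\le D|H|/t$.

If $T,H,H'$ are disjoint, then
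\begin{gather}
\tau\big(G_H(X_{T\cup H}-X_{T\cup H\cup H'})\big)\ge\tau\big(P_H(1-P_H)P_{H'}\big),\label{eq:twoa}\\
f(T\cup H)+f(T\cup H')-f(T\cup H\cup H')-f(T)\ge\tau(P_HP_{H'})\ge0.\label{eq:twof}
\end{gather}
Indeed, for $M\ge1$ and $B\ge0$,
\begin{align*}
M^{-1}-(M+B)^{-1}&=M^{-1}B^{1/2}(1+B^{1/2}M^{-1}B^{1/2})^{-1}B^{1/2}M^{-1}\\
&\ge M^{-1}B(1+B)^{-1}M^{-1}.
\end{align*}
Take $M=1+sB_H$ and $B=B_{H'}$, multiply by $B_H$ and take the trace. At $s=1$ this is \eqref{eq:twoa}, and its integral over $s\in[0,1]$ is \eqref{eq:twof}. It follows from \eqref{eq:twof} that for finitely many disjoint sets $I_k$,
\begin{equation}\label{eq:sub}
\sum_k\big[f(T)-f(T\setminus I_k)\big]\le f(T)-f\Big(T\setminus\bigcup_kI_k\Big).
\end{equation}
Null sets are ignored throughout.

\section{Proofs}

We begin with the limits on what can be proved. This is not new: it is the usual transfer of finite selection theorems to exponentials, as in \cite{NOU,BV1}. We include it in order to have the constants at hand.

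\begin{thm}\label{thm:known}
Let $S\subset\R^d$ be compact, $0<A<|S|$ and $\eps>0$. In $L^2(S)$ there are
\begin{enumerate}
\item a Riesz sequence $E(\Lambda)$ with lower bound $A$ and $D^+\ge(\sqrt{|S|}-\sqrt A)^2-\eps$;
\item a frame $E(\Lambda)$ with lower bound $A$ and $D^-\le(\sqrt{|S|}+\sqrt A)^2+\eps$;
\item a uniformly minimal $E(\Lambda)$ with constant $A$ and $D^+\ge|S|-A-\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
A dilation multiplies $|S|$, $A$ and the densities by the same factor, so assume $S\subset[0,1]^d$. The $n=N^d$ frequencies in $\{1,\dots,N\}^d$ have a Gram matrix of norm at most $1$ with diagonal $|S|$. By restricted invertibility \cite{SS}, for $0<s<1$ some $\lfloor s^2|S|n\rfloor$ of them have lower Riesz bound $(1-s)^2|S|$. Alternatively, choose $k\le|S|n$ of them with the largest Gram determinant. Each chosen exponential is then the farthest of all $n$ from the span of the other $k-1$. By Bessel's inequality its squared distance is at least $|S|-(k-1)/n$. In both cases take such blocks with $N\to\infty$, and move them apart by integer vectors. By the Riemann--Lebesgue lemma this can be done so that the full Gram matrix dominates its block diagonal part, up to a factor as close to $1$ as we wish. This proves (1) and (3).

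For (2), cover $S$ by $k$ cubes of the grid $N^{-1}\Z^d$ inside $[0,1]^d$, with $k/n$ close to $|S|$. Let $z_\lambda\in\mathbb C^k$ list the values of $e_\lambda$ at their lower corners. The average of $z_\lambda z_\lambda^*$ over our $n$ frequencies is the identity. The lower barrier step of \cite[\S3]{BSS} says that if $M>l$ and $\tr(M-l)^{-1}\le\phi$, then for some $\lambda$ the same holds for $M+z_\lambda z_\lambda^*$ and $l+1/(1+\phi)$. Start from $M=0$, $l=-k/\phi$, and make $m>k$ steps with $\phi=\sqrt k/(\sqrt m-\sqrt k)$. This gives $\sum_{j\le m}z_{\lambda_j}z_{\lambda_j}^*>(\sqrt m-\sqrt k)^2$. Perturb the $\lambda_j$ slightly to make them distinct. By Parseval's identity on a small cube, $\bigcup_j(\lambda_j+N\Z^d)$ gives a frame of density $m/n$ and lower bound $(\sqrt m-\sqrt k)^2/n$.
\end{proof}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ have finite positive measure, and let $0<p<1$. There are a compact set $S\subset\Omega$ with $|S|>p|\Omega|$ and a constant $c>0$ such that, for all $\Lambda\subset\R^d$ and all $A>0$:
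\begin{enumerate}
\item if $E(\Lambda)$ is a Riesz sequence in $L^2(S)$ with lower bound $A$, then
\[D^+(\Lambda)\le|S|-c\sqrt{A|S|};\]
\item if $E(\Lambda)$ is a frame in $L^2(S)$ with lower bound $A$, then
\[D^-(\Lambda)\ge|S|+c\sqrt{A|S|}.\]
\end{enumerate}
Moreover, for every $c<1$ there are a compact $S\subset\Omega$ of positive measure and $A_0>0$ such that both assertions hold with this $c$ for all $A\le A_0$.
\end{thm}

The set is of Cantor type. We need three auxiliary claims. The first is a concavity property of sets with random holes. The second produces deterministic holes which no $\Lambda$ can distinguish from random ones. The third carries an inequality from coarse holes to ever finer and rarer ones, with summable losses.

\subsection*{Random holes}
Let $\DD$ consist of all dyadic cubes of $K$ given generations. Consider a Poisson process on $\DD$ in which each cube appears on average $u/K$ times, $u>0$, and let $Y_\DD(u)$ be the set of points which it leaves uncovered. Let $T^0$ be an independent random set with finitely many possible values, all bounded, and with $\E|T^0|>0$. Put
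\[
T=T^0\cap Y_\DD(u),\qquad v=\E|T|=e^{-u}\,\E|T^0|,\qquad F=\E f(T),\qquad\alpha=\E a(T).
\]
We regard $F$ and $\alpha$ as functions of $(u,t)$ or of $(v,t)$, so that $\partial_u=-v\partial_v$, and denote their derivatives by subscripts. Only finitely many cubes matter, and for any function $\Phi$ of a set,
\begin{equation}\label{eq:der}
\partial_u\E\Phi(T)=\frac1K\sum_{I\in\DD}\E\big[\Phi(T\setminus I)-\Phi(T)\big].
\end{equation}

Let $i,j$ run over the points of the process, counted with multiplicity. Let $T_i$ and $T_{ij}$ be the sets obtained in place of $T$ when $i$, or both $i$ and $j$, are erased from the process. The Mecke formula \cite[Chapter 4]{LaPe} reads
\begin{gather}
\frac1K\sum_I\E\Phi(T,T\setminus I)=\frac1u\E\sum_i\Phi(T_i,T),\label{eq:M1}\\
\frac1{K^2}\sum_{I,J}\E\Phi\big(T,T\setminus J,T\setminus I,T\setminus(I\cup J)\big)=\frac1{u^2}\E\sum_{i\ne j}\Phi(T_{ij},T_i,T_j,T).\label{eq:M2}
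\end{gather}
The holes $H_i=T_i\setminus T$ are disjoint, and $\frac1u\E\sum|H_i|=v$ by \eqref{eq:M1}. Write
\[
X=X_T,\qquad P_i=P_{H_i},\qquad P=\frac1u\sum_iP_i .
\]
Since $\rk P_i\le|H_i|$, there is a positive measure $\mu$ of mass $v$ on $(0,1]$ such that $\int\phi\,d\mu=\frac1u\E\sum\tau\phi(1-P_i)$ whenever $\phi(1)=0$. From \eqref{eq:a}--\eqref{eq:one}, \eqref{eq:der} and \eqref{eq:M1} we get
\begin{equation}\label{eq:mu}
\alpha=\int y\,d\mu(y),\qquad vF_v=-\int\log y\,d\mu(y),\qquad F_{ut}=\E\tau(PX).
\end{equation}
In particular $tF_{vt}\ge-\E\tau P/v\ge-1$, so
\begin{equation}\label{eq:mono}
F_v+\log t\ \text{ is nondecreasing in }t.
\end{equation}

The quantity which we want to bound is
\[
\theta=F_v-\log(1+F_t).
\]
It is the maximum over $\kappa>0$ of
\[
\Gamma(v,t,\kappa)=F_v-\kappa(1+F_t)+1+\log\kappa,
\]
attained at $\kappa=1/(1+F_t)$.

\begin{claim}\label{cl:concave}
We have $(-\partial_v+\kappa\partial_t)\Gamma\ge-1/(uv)$. In other words, $\Gamma+\log u$ is nondecreasing along each line $s\mapsto(v-s,t+\kappa s,\kappa)$.
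\end{claim}

\begin{proof}
Applying \eqref{eq:der} twice,
\[
F_{uu}=\frac1{K^2}\sum_{I,J}\E\big[f(T)-f(T\setminus I)-f(T\setminus J)+f(T\setminus(I\cup J))\big].
\]
Replace the term $f(T)$ by $f(T\setminus(I\cap J))$. For fixed $I$, and $J$ in a fixed generation, the sets $I\cap J$ partition $I$. So by \eqref{eq:sub} the replacement lowers the right side by at most $-F_u$. By \eqref{eq:M2} and \eqref{eq:twof},
\begin{align*}
v^2F_{vv}=F_{uu}+F_u&\le\frac1{u^2}\E\sum_{i\ne j}\big[f(T_i\cup T_j)-f(T_i)-f(T_j)+f(T)\big]\\
&\le-\frac1{u^2}\E\sum_{i\ne j}\tau(P_iP_j)\le-\E\tau P^2+\frac vu,
\end{align*}
where we used $\tau P_i^2\le|H_i|$. Also $F_{vt}=-\E\tau(PX)/v$ and $F_{tt}=-\E\tau X^2$. Hence
\[
(-\partial_v+\kappa\partial_t)\Gamma=-F_{vv}+2\kappa F_{vt}-\kappa^2F_{tt}\ge\E\tau\big[(P/v-\kappa X)^2\big]-\frac1{uv}.\qedhere
\]
\end{proof}

\subsection*{Deterministic holes}
The next claim is the only place where translations are used.

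\begin{claim}\label{cl:derand}
Let $U$ be compact with $0<|U|\le1$, and let $\delta,\rho>0$. There are a family $\DD$ as above, all of whose cubes are as small as we wish, a number $\delta'\in[\delta,2\delta]$, and a compact $U'\subset U$ with $|U'|=e^{-\delta'}|U|$, such that
\[
\big|\E f(U'\cap Y)-\E f(U\cap Y_\DD(\delta')\cap Y)\big|\le\rho .
\]
This holds for every $\Lambda$ and $(Q_j)$ with $D\le2$, every $t\ge\rho$, and every independent random set $Y$ whose law is invariant under the translations preserving the finest generation of $\DD$.
\end{claim}

\begin{proof}
Let $K$ be large and $\eta=3\delta/(2K)$. In this proof implied constants depend only on $|U|,\delta,\rho$. Call a random union $Z$ of cubes of one generation \emph{spread} if, for all distinct cubes $I,J$ of that generation which meet $U$,
\[
\PP(I\subset Z)=\eta+O(\eta^2),\qquad\PP(I\cup J\subset Z)=O(\eta^2).
\]
We first show that for every fixed $T\subset U$ and every spread $Z$,
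\begin{equation}\label{eq:spread}
f(T)-\E f(T\setminus Z)=\eta\sum_I\big[f(T)-f(T\setminus I)\big]+O(\eta^{6/5}).
\end{equation}

Put $g(B)=-\tau\log(1-B)$, $C_I=X_T^{1/2}G_{T\cap I}X_T^{1/2}$ and $C_Z=\sum_{I\subset Z}C_I$. Then $\sum_IC_I\le1$ and $f(T)-f(T\setminus Z)=g(C_Z)$. For $0<\sigma<1$,
\[
g(C_Z)-g((1-\sigma)C_Z)\le\sigma\tau\big(C_Z(1-C_Z)^{-1}\big)=\sigma\tau(G_{T\cap Z}X_{T\setminus Z})\le\frac{\sigma D|T\cap Z|}t.
\]
Next let $B,B'\ge0$ with $B+B'\le1-\sigma$, and let $R=(1-sB-s'B')^{-1}$ for $s,s'\in[0,1]$. The identity
\[
B^{1/2}RB'^{1/2}=(1-sB)^{-1}\,B^{1/2}B'^{1/2}\,\big(1+s'B'^{1/2}RB'^{1/2}\big),
\]
whose outer factors have norm at most $1/\sigma$, gives
\[
g(B+B')-g(B)-g(B')=\int_0^1\!\!\int_0^1\tau(BRB'R)\,ds\,ds'\le\sigma^{-4}\tau(BB').
\]
Apply this repeatedly to the operators $(1-\sigma)C_I$. Together with \eqref{eq:sub} we get
\[
0\le g(C_Z)-\sum_{I\subset Z}g(C_I)\le\frac{\sigma D|T\cap Z|}t+\sigma^{-4}\sum_{\substack{I,J\subset Z\\ I\ne J}}\tau(C_IC_J).
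\]
The expectation of the right side is $O(\sigma\eta+\sigma^{-4}\eta^2)$, and $\sum_Ig(C_I)=O(1)$ by \eqref{eq:sub} and \eqref{eq:one}. Taking $\sigma=\eta^{1/5}$ proves \eqref{eq:spread}.

We now construct sets $U=U_0\supset U_1\supset\dots\supset U_K=U'$. Given $U_{k-1}$, take a dyadic length $\ell$, smaller than all those used before, such that
\begin{equation}\label{eq:cont}
|U_{k-1}\mathbin\triangle(U_{k-1}+h)|\le\eta^2\qquad\text{for }|h|\le\sqrt\ell .
\end{equation}
Let $m=\lfloor\ell^{-1/2}\rfloor$, and let $h$ be uniformly distributed on $\{(j\ell,0,\dots,0):1\le j\le m\}$. If $\ell$ is small enough, there is a \emph{fixed} union $Z_k$ of open dyadic cubes of side $\ell$ such that $Z_k+h$ is spread. To see this, include each cube independently with probability $\eta$. Each of the proportions $\PP_h(I\subset Z_k+h)$ and $\PP_h(I\cup J\subset Z_k+h)$ depends on at most $2m$ of these choices, and each choice changes it by at most $2/m$. By the bounded differences inequality \cite{McD}, it deviates from its mean ($\eta$ or $\eta^2$) by more than $\eta^2$ with probability at most $2e^{-\eta^4m/4}$. The number of proportions is polynomial in $m$, so a suitable $Z_k$ exists. Put $U_k=U_{k-1}\setminus Z_k$, and let $\DD$ consist of the $K$ generations used.

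Translating by $h$ and using \eqref{eq:cont}, we find $|U_k|=(1-\eta)|U_{k-1}|+O(\eta^2)$. So the number $\delta'=\log(|U|/|U'|)$ equals $3\delta/2+O(\eta)$, and lies in $[\delta,2\delta]$ for large $K$. Let $\widetilde Z_k$ be the union of the cubes of the $k$th generation in the Poisson process defining $Y_\DD(\delta')$. It contains each cube independently with probability $1-e^{-\delta'/K}=\eta+O(\eta^2)$, so it is spread too.

Let $Y_k=Y\setminus\bigcup_{l>k}\widetilde Z_l$. Its law is invariant under the translations $h$ of step $k$, and $f$ is invariant under all translations. Hence
\begin{align*}
\E f(U_k\cap Y_k)&=\E f\big(((U_{k-1}+h)\cap Y_k)\setminus(Z_k+h)\big)\\
&=\E f\big((U_{k-1}\cap Y_k)\setminus(Z_k+h)\big)+O(\eta^2)\\
&=\E f\big((U_{k-1}\cap Y_k)\setminus\widetilde Z_k\big)+O(\eta^{6/5}).
\end{align*}
The second line uses \eqref{eq:cont} and \eqref{eq:one}. The third uses \eqref{eq:spread} twice, conditionally on $Y_k$. The last set is $U_{k-1}\cap Y_{k-1}$. Summing over $k$ gives a total error $O(K\eta^{6/5})=O(K^{-1/5})$, which is below $\rho$ for large $K$.
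\end{proof}

\subsection*{The construction}
Let $S_0$ be compact with $|S_0|=1$. Fix $\delta>0$ and $0<\gamma<\frac12$, and let $\delta_*=\min(\delta,1)$. Let $\rho_n$ be positive numbers with $\rho_{n+1}\le\rho_n/2$ and $\rho_n\le2^{-n^2}$. Below we shall ask twice that $\rho_n$ be small, each time in terms of $n,\gamma,\delta$ only.

Apply Claim \ref{cl:derand} successively, with $U=S_{n-1}$ and $\rho=\rho_n$. We obtain compact sets $S_n$, families $\DD_n$, each consisting of cubes smaller than all earlier ones, and numbers $\delta_n$ such that
\[
|S_n|=e^{-\delta_n}|S_{n-1}|,\qquad\delta\le\delta_1\le2\delta,\qquad2^{-n}\delta_*\le\delta_n\le2^{1-n}\delta_*\quad(n\ge2).
\]
Put $S=\bigcap S_n$. Then $|S|\ge e^{-3\delta}$ and $|S|\ge|S_1|/e$.

Write $Y^n(u)=Y_{\DD_n}(u)$. By a \emph{model of level $n$} we mean a random set
\[
T=S_{n-1}\cap Y^n(u)\cap Y^{n+1}(u_{n+1})\cap\dots\cap Y^N(u_N),\qquad u\ge\delta_n,
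\]
with independent factors, where $N\ge n$ and $u_{n+1},\dots,u_N>0$ are fixed. The derivatives in $u$ and $v$, and the quantities $\theta$, $\Gamma$, $\mu$, refer to the factor $Y^n(u)$. Put
\[
\Theta=\gamma+\log\Big(1+\frac1\delta\log\frac{30}{\gamma^2}\Big).
\]

\begin{claim}\label{cl:boot}
If the $\rho_n$ are small enough and $\gamma|S|\le D\le2$, then $\theta\le\Theta$ for every model of every level and all $t>0$.
\end{claim}

\begin{proof}
We show by induction that $\theta\le\Theta_n\coloneqq\Theta-2^{-n}\gamma$ at level $n$. Note that $\Theta_n\ge\gamma/2$. Let $v_*=\gamma^2|S|/8\le\gamma D/8$. By \eqref{eq:one} and \eqref{eq:a} we always have $F_v\le\log(1+D/t)$ and $tF_t\ge D-v$. So
\begin{equation}\label{eq:small}
\theta\le\log\frac{t+D}{t+D-v}\le\frac\gamma4\qquad\text{if }v\le v_* .
\end{equation}

At level $1$, start from a point with $v>v_*$, take $\kappa=1/(1+F_t)$, and follow the line of Claim \ref{cl:concave} until $v=v_*$. Since $v\le e|S|$, the parameter $u\ge\delta$ grows by at most $\log(30/\gamma^2)$. Claim \ref{cl:concave} and \eqref{eq:small} give $\theta\le\Theta_1$.

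Now take a model of level $n+1$, and a point $(v_0,t_0)$ at which $\theta=\theta_0\ge\gamma/2$. Then $v_0>v_*$. Let $\sigma=2^{-n-3}\gamma$, and choose $r>0$, depending only on $n,\gamma,\delta$, such that
\[
r\le\frac{v_*}4,\qquad\frac{2r}{\delta_{n+1}v_*}\le\sigma .
\]
By Claim \ref{cl:concave}, a move by $s\le r$ along one of its lines lowers $\Gamma$ by at most $\sigma$, as long as $v\ge v_*/2$. We make three moves.

First, let $\kappa_1=1/(1+F_t(v_0,t_0))$, $v_1=v_0-r$ and $t_1=t_0+\kappa_1r$. Then
\begin{equation}\label{eq:move1}
\Gamma(v_1,t_1,\kappa_1)\ge\theta_0-\sigma>0,\qquad\kappa_1/t_1\le1/r .
\end{equation}

Second, we bring $t$ into the range where Claim \ref{cl:derand} applies. Let $t_2=\max(t_1,\rho_n)$ and $\kappa_2=\kappa_1t_2/t_1$. We assert that
\begin{equation}\label{eq:move2}
\Gamma(v_1,t_2,\kappa_2)\ge\theta_0-2\sigma .
\end{equation}
We may assume that $t_2=\rho_n$. By \eqref{eq:a},
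\[
\Gamma=(F_v+\log t)+1+\log\frac\kappa t-\frac\kappa t\,(t+D-v+\alpha).
\]
The ratio $\kappa/t$ is unchanged, so by \eqref{eq:mono} the move lowers $\Gamma$ by at most $(\rho_n+\alpha(v_1,\rho_n))/r$. To bound $\alpha$, note that \eqref{eq:move1} implies $F_v+\log t\ge\log r-1$ at $(v_1,t_1)$, and hence also at $(v_1,\rho_n)$. Further, \eqref{eq:sub} gives $vF_v\le\E[f(T)-f(\emptyset)]=\E\int\log(1+x/t)\,d\nu_T$. For $t\le1$ we have $\log(t+x)\le\frac t{t+x}\log t+1+x$. Thus at $(v_1,\rho_n)$,
\[
v_1(\log r-1)\le\E\int\log(\rho_n+x)\,d\nu_T\le\alpha\log\rho_n+v_1(1+D).
\]
So $\alpha(v_1,\rho_n)\le(4-\log r)/\log(1/\rho_n)$, and \eqref{eq:move2} holds if $\rho_n$ is small enough in terms of $r$ and $\sigma$. We also require $2\rho_n/r\le\sigma$.

Third, move by $r$ along the line starting at $(v_1,t_2,\kappa_2)$. On this segment $\Gamma\ge\theta_0-3\sigma$. The average of $\Gamma$ over the segment is
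\begin{equation}\label{eq:avg}
\frac{F(v_1,t_2)-F(v_1-r,t_2+\kappa_2r)}r-\kappa_2+1+\log\kappa_2 ,
\end{equation}
which involves no derivatives. Let $\widetilde T$ be obtained from $T$ by replacing $S_n$ with $S_{n-1}\cap Y^n(\delta_n)$, and let $\widetilde F=\E f(\widetilde T)$. The mean measure $v$ is unchanged. By Claim \ref{cl:derand}, the replacement changes \eqref{eq:avg} by at most $2\rho_n/r\le\sigma$. Every generation of $\DD_{n+1}$ refines every generation of $\DD_n$. So if $K_n$ denotes the number of generations in $\DD_n$, then \eqref{eq:sub} gives
\[
v\widetilde F_v=\frac1{K_{n+1}}\sum_{I\in\DD_{n+1}}\E\big[f(\widetilde T)-f(\widetilde T\setminus I)\big]\le\frac1{K_n}\sum_{I\in\DD_n}\E\big[f(\widetilde T)-f(\widetilde T\setminus I)\big].
\]
At each point of the segment $\widetilde T$ is also a model of level $n$. By the induction hypothesis, the right side is at most $v(\log(1+\widetilde F_t)+\Theta_n)$. So the function $\Gamma$ formed from $\widetilde F$ is at most $\Theta_n$ along the segment. Comparing the two averages gives $\theta_0\le\Theta_n+4\sigma=\Theta_{n+1}$.
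\end{proof}

The models approximate $S$. Given $n$, choose $N\ge n$ with $|S_N\setminus S|\le\rho_n^2$, and consider the model
\begin{equation}\label{eq:model}
T=S_{n-1}\cap Y^n(u)\cap Y^{n+1}(\delta_{n+1})\cap\dots\cap Y^N(\delta_N).
\end{equation}
Let $u=\delta_n$, so that $v=|S_N|$, and let $D\le2$. Claim \ref{cl:derand} at the levels $n,\dots,N$, together with \eqref{eq:one}, gives $|F-f(S)|\le4\rho_n$ for all $t\ge\rho_n$. The positive measures on $[0,\infty)$ with mass and first moment at most $2$ form a weakly compact set. On it the integrals of $\log(t+x)$, $t>0$, are continuous and separate points. Hence, if $\rho_n$ is small enough in terms of $n$, then at $u=\delta_n$
\begin{equation}\label{eq:approx}
|\E\tau\phi(G_T)-\tau\phi(G_S)|\le2^{-n^2}\max\big(\|\phi\|_\infty,\operatorname{Lip}\phi\big)
\end{equation}
for all bounded Lipschitz $\phi$. This completes the choice of the $\rho_n$, and so of $S$.

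Jensen's inequality in \eqref{eq:mu} gives $F_v\ge\log(v/\alpha)$. So Claim \ref{cl:boot} implies $\alpha(1+F_t)\ge e^{-\Theta}v$. Letting $n\to\infty$ in \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:MP}
a(S)\,(1+\tau X_S)\ge e^{-\Theta}|S|\qquad\text{for all }t>0,\text{ if }\gamma|S|\le D\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_0\subset\Omega$ be compact with $|S_0|>p|\Omega|$. Dilate so that $|S_0|=1$, and construct $S$ as above. For a Riesz sequence put $D=D^+(\Lambda)$ and $\eps=|S|-D$. For a frame put $D=D^-(\Lambda)$ and $\eps=D-|S|$. In both cases $\eps\ge0$. We shall prove that
\begin{equation}\label{eq:final}
\eps\ge\big(e^{-\Theta/2}-o(1)\big)\sqrt{A|S|}\qquad\text{as }A\to0,
\end{equation}
uniformly in $\Lambda$.

This suffices. Taking $\gamma$ small and then $\delta$ large makes $\Theta$ as small as we wish, which gives the last assertion. Taking instead $\delta$ small gives $|S|>p|\Omega|$, and gives (1) and (2) for $A$ up to some $A_0$. For $A>A_0$, the number $A_0$ is also a lower bound, so $\eps$ is bounded away from $0$. Further, $A\le|S|+\eps$: this is clear for Riesz sequences, and for frames $A|S|\le\tau G_S=D|S|$. So (1) and (2) hold for all $A$ with a smaller $c$.

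In proving \eqref{eq:final} we may assume that $\eps\le\sqrt A$, and that $A$ is so small that $\gamma|S|\le D\le2$. Choose the cubes $Q_j$ so that they realise the density $D$.

\smallskip
\emph{Riesz sequences.} Take the model \eqref{eq:model} at $u=\delta_n$, and fix $t>0$ and $0<A'<A$. By \eqref{eq:M1} and \eqref{eq:X},
\[
\E\tau(G_TX^2)=\frac1u\E\sum_i\tau(X_{T_i}G_{H_i}X_{T_i})=\frac1u\E\sum_i\tau\big(XP_i(1-P_i)\big).
\]
Now $X\le1/A'+t^{-1}\one_{[0,A')}(G_T)$ and $\sum P_i\le\sum B_{H_i}\le\|G_{S_0}\|/t$. Also $\int y(1-y)\,d\mu\le\alpha$. Therefore
\[
\E\tau(G_TX^2)\le\frac\alpha{A'}+\frac{\|G_{S_0}\|}{t^2\delta_n}\,\E\tau\one_{[0,A')}(G_T).
\]
Keep $\Lambda$, $t$ and $A'$ fixed, and let $n\to\infty$. Since $G_S\ge A$, the last expectation is $O(2^{-n^2})$ by \eqref{eq:approx}, while $\delta_n\ge2^{-n}\delta_*$. We get $\tau(G_SX_S^2)\le a(S)/A'$. Now let $A'\to A$ and $t\to0$. As $a(S)\to\eps$, this gives $\tau G_S^{-1}\le\eps/A$. Then \eqref{eq:MP} yields
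\[
\eps\Big(1+\frac\eps A\Big)\ge e^{-\Theta}|S|,\qquad\text{and so}\qquad\eps\ge e^{-\Theta/2}\sqrt{A|S|}-\frac A2 .
\]

\smallskip
\emph{Frames.} Here all implied constants are independent of $\Lambda$ and $A$. Let $t=A^2$, and take the model \eqref{eq:model} with $2^{-n-1}<A^{1/4}\le2^{-n}$. Thus $u\ge\delta_*A^{1/4}$, while $2^{-n^2}$ is smaller than any fixed power of $A$ when $A$ is small.

We first choose $u$. Let $\mathcal N_u(x)=\E\nu_T[0,x]$, so that
\[
\alpha=\int_0^\infty\frac{t\,\mathcal N_u(x)}{(t+x)^2}\,dx .
\]
Since $\nu_S$ is supported on $[A,\infty)$, \eqref{eq:approx} gives $\mathcal N_{\delta_n}(A-A^2)\le A^3$ for small $A$. If $T'\subset T$, then $G_T-G_{T'}$ is positive and has rank at most $|T\setminus T'|$. By min-max,
\[
0\le\nu_T[0,x]-\nu_{T'}[0,x]\le|T\setminus T'| .
\]
The models with different $u$ can be coupled so that $T$ decreases in $u$. Splitting the integral at $A-A^2$, we find that $\alpha=O(A)$ for all $u\ge\delta_n$, and that $\alpha$ drops by at most $A^3+|S_N|A^2$ between $u=\delta_n$ and $u=\delta_n+A$. So we can fix $u$ in this interval with
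\begin{equation}\label{eq:alphau}
-\alpha_u\le(1+o(1))|S|A .
\end{equation}
At this $u$ we have $v=|S|+O(A)$. By \eqref{eq:a}, the number $b\coloneqq tF_t+A$ satisfies
\[
A\le b=\eps+O(A)=O(\sqrt A).
\]

Next we bound the interaction of two holes. By \eqref{eq:twoa}, the inequality $X_{T_{ij}}\le X_{T_i\cup T_j}$, and \eqref{eq:M2},
\begin{align}
\frac1{u^2}\E\sum_{i\ne j}\tau\big(P_i(1-P_i)P_j\big)&\le\frac1{u^2}\E\sum_{i\ne j}\tau\big(G_{H_i}(X_{T_i}-X_{T_{ij}})\big)\notag\\
&=\frac1{K_n}\sum_{J\in\DD_n}\E\tau\big(G_{T\setminus J}(X_{T\setminus J}-X_T)\big)=-\alpha_u-\alpha.\label{eq:pair}
\end{align}
The last equality follows from \eqref{eq:a} and \eqref{eq:der}.

Let $\beta=A^{2/3}$ and $\psi(y)=\min(\sqrt y,\beta)$. Put $\psi_i=\psi(1-P_i)$, $W_i=P_i\psi_i$ and $W=\frac1u\sum W_i$. The Cauchy--Schwarz inequality for the operators $\psi_iP_i^{1/2}P_j^{1/2}$ and $P_i^{1/2}P_j^{1/2}\psi_j$ gives
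\[
2\tau(W_iW_j)\le\tau\big(P_i(1-P_i)P_j\big)+\tau\big(P_j(1-P_j)P_i\big).
\]
Also $\tau W_i^2\le\beta^2|H_i|$. Since $\beta^2/u=O(A^{13/12})$, \eqref{eq:pair} and \eqref{eq:alphau} give
\begin{equation}\label{eq:W}
\E\tau W^2\le-\alpha_u+\frac{\beta^2v}u\le(1+o(1))|S|A .
\end{equation}

We test $W$ against the positive contraction $tX$, which satisfies $\E\tau[(tX)^2]\le tF_t\le b$. By \eqref{eq:mu} and \eqref{eq:a}, $\E\tau(P\,tX)=tF_{ut}=v+\alpha_u$. As $W\le\beta P$ and $\E\tau P\le v$, this gives $\E\tau(W(1-tX))\le-\beta\alpha_u=O(\beta A)$. Hence, by Cauchy--Schwarz and \eqref{eq:W},
\[
w\coloneqq\int\psi\,d\mu\le\E\tau W+\beta\alpha\le\E\tau(W\,tX)+O(\beta A)\le(1+o(1))\sqrt{|S|Ab}.
\]
In particular $w=O(A^{3/4})$. So $\psi(y)=\sqrt y$ outside a set of $\mu$-measure at most $w/\beta=O(A^{1/12})$, and on that set their logarithms differ by at most $\log(1/\beta)$. By \eqref{eq:mu} and Jensen's inequality,
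\[
F_v\ge-\frac2v\int\log\psi\,d\mu-o(1)\ge2\log\frac vw-o(1)\ge\log\frac{|S|}{Ab}-o(1).
\]
On the other hand, Claim \ref{cl:boot} gives $F_v\le\Theta+\log(1+F_t)\le\Theta+\log(b/A^2)$. Thus $b^2\ge(e^{-\Theta}-o(1))A|S|$. Since $b=\eps+O(A)$, this is \eqref{eq:final}.
\end{proof}

We end with uniformly minimal systems. Here Theorem \ref{thm:known}(3) shows that no compact set admits a constant $c>1$.

\begin{thm}\label{thm:min}
For every $c<1$, every set of positive measure in $\R^d$ contains a compact set $S$ of positive measure with the following property. For all $A>0$, if $E(\Lambda)$ is uniformly minimal in $L^2(S)$ with constant $A$, then
\[
D^+(\Lambda)\le|S|-cA .
\]
\end{thm}

\begin{proof}
Construct $S$ as before, with $\gamma$ so small that $1-2\sqrt\gamma\ge c$, and $\delta$ so large that $\Theta\le2\gamma$. Let $D=D^+(\Lambda)$ and $\eps=|S|-D$. If $D<\sqrt\gamma\,|S|$, we are done because $A\le|S|$.

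Otherwise choose cubes $Q_j$ which realise $D$. The diagonal entries of $G_{S,j}^{-1}$ are the inverse squared distances from each exponential to the span of the others in $E(\Lambda\cap Q_j)$, so they are at most $1/A$. Hence $\tau X_S\le D/A$ for all $t>0$. By \eqref{eq:a}, $a(S)\to\eps$ as $t\to0$, and in particular $D\le|S|$. Now \eqref{eq:MP} gives $\eps(1+D/A)\ge(1-2\gamma)|S|$. Subtracting $\eps=|S|-D$ from both sides,
\[
\frac{\eps D}A\ge D-2\gamma|S|\ge(1-2\sqrt\gamma)D .\qedhere
\]
\end{proof}

\end{document}
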